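\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ex}{Example}

\newcommand{\transl}[1]{\llbracket #1 \rrbracket}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Reg}{\mathit{Reg}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\eq}{\mathit{eq}}
\newcommand{\hor}{\mathit{hor}}
\newcommand{\ver}{\mathit{ver}}
\newcommand{\tick}{\surd}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\rec}{rec}

\title{The Expressive Power of Synchronized Hyperedge Replacement\\ and the Need for Mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine which behaviours can be described by \emph{Synchronized Hyperedge Replacement} (SHR) with mobility, and thus by the corresponding synchronized logic programs. Up to strong bisimilarity they are exactly the transition systems (with idle steps) whose transition relation is in NP and whose states grow by at most a constant factor per step. The result covers open systems that export and merge names, and it holds for both Hoare and Milner synchronization. We then prove, with no complexity-theoretic assumption, that mobility cannot be removed, even if no transmitted name is ever visible. SHR without mobility has the power of the finite de Simone languages, and every such language misses some finite automaton over two letters. Two consequences for process calculi follow. One fixed process of the $\pi$-calculus, or of the Fusion Calculus, performs only CCS actions and yet is not strongly bisimilar to a term of any finite de Simone language. Furthermore, the known Kleene theorem for bisimilarity fails under every bound on the number of auxiliary actions.
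\end{abstract}

\section{Introduction}

In this paper we ask how far one framework can go as a common model for distributed and mobile systems. The framework is Synchronized Hyperedge Replacement (SHR) \cite{DM}. A system is a graph, its components are hyperedges, and finitely many productions say how a component is rewritten when its neighbours agree on suitable actions. In SHR with \emph{mobility} \cite{HIM,HM} actions also carry nodes, so that new connections can be set up.

The case for SHR has been made one calculus at a time. There are mappings from the $\pi$-calculus \cite{HM} and from the Ambient calculus \cite{FMT}. Lanese and Montanari \cite{LM} map the reductions of a fragment of the Fusion Calculus \cite{PV} into SHR with Hoare synchronization, one transition for each reduction. They also identify this version of SHR with a transactional form of logic programming, called Synchronized Logic Programming. In \cite{HvM} they show that Hoare and Milner synchronization define incomparable classes of graph transformations, and that in many cases each can mimic the other on translated graphs. These results do not say where the power of the framework ends, nor which of its features that power depends on.

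We answer both questions for strong bisimilarity, which keeps the requirement that one step is matched by one step.
\begin{itemize}
\item A behaviour can be described in SHR iff it has an \emph{NP specification}: states are strings, transitions can be verified in polynomial time, and a transition multiplies the length of the state by at most a constant (Theorems \ref{th:rep} and \ref{th:char}).
\item The choice of synchronization does not matter. Hoare and Milner synchronization give the same class of behaviours, also for open systems (Corollary \ref{cor:hm}).
\item Mobility does matter. Without it SHR has the power of the finite de Simone languages (Theorem \ref{th:ds}), and no graph can reach the behaviours of all finite automata (Theorem \ref{th:lower}). Some behaviours over two plain actions can therefore be obtained only by passing names internally (Corollary \ref{cor:mob}).
\end{itemize}

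The first result belongs to the study of absolute expressiveness. De Simone \cite{dS} represented all recursively enumerable process graphs using unguarded recursion, and van Glabbeek \cite{vG95} did so using a partial recursive communication function and an infinitely branching constant. Vaandrager \cite{Va} showed that no effective language denotes all computable process graphs, and he bounded the growth of branching in the guarded calculi. Luttik and Yang \cite{LY} compare the $\pi$-calculus with reactive Turing machines, but up to branching bisimilarity, where one step may be implemented by a long silent computation. Here the formalism is finite and effective, no extra steps are allowed, and the upper and lower bounds meet. The proof uses the classical tableau of a machine computation \cite{Co}, laid out on a grid that builds its own successor.

The third result is the hardest one. Known separations between the $\pi$-calculus and CCS \cite{Pa,vG22} exclude translations that respect the structure of terms. Ours concerns the behaviour of one process, and so it excludes translations of any shape, into all finite de Simone languages at once. It does not conflict with the positive result of \cite{vG22}, whose target has infinitely many actions. The same theorem bears on Kleene's theorem for processes. Milner \cite{Mi} observed that regular expressions do not denote all finite automata up to bisimilarity. Building on \cite{BBP}, Baeten, Luttik, Muller and van Tilburg \cite{BLMT} recovered all of them by adding communication and encapsulation, with auxiliary actions that depend on the automaton. We prove that the number of these actions cannot be bounded (Corollary \ref{cor:kleene}). Our tools are random codes and the rectangles of communication complexity \cite{KN}. They are used inside a descent argument, which is needed because the graphs to be excluded have arbitrary size and may grow forever.

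Section \ref{sec:back} gives the background on SHR (\ref{sub:shr}) and on de Simone languages (\ref{sub:ds}). Section \ref{sec:np} contains the mapping from NP specifications into SHR and the characterization. Section \ref{sec:static} deals with SHR without mobility: we relate it to process algebra (\ref{sub:alg}), state the lower bound (\ref{sub:aut}) and draw its consequences (\ref{sub:cons}). Section \ref{sec:concl} concludes. The proofs are collected in Appendix \ref{app}.

\section{Background}\label{sec:back}

\paragraph{Mathematical notation.}
We write $[n]$ for $\{1,\dots,n\}$, $|w|$ for the length of a word or vector $w$, and $w[i]$ for its $i$-th element. Logarithms are in base $2$. Nodes of graphs and logic variables are the same objects. NE is the class $\bigcup_c \mathrm{NTIME}(2^{cn})$.

\subsection{Synchronized Hyperedge Replacement}\label{sub:shr}

We define SHR directly in the clause form of \cite[Section 4]{LM}, where this form is proved to agree with the usual inference rules. The trivial action $\epsilon$ is written explicitly, an option mentioned there. As in the versions of SHR with restriction \cite{HM,HvM}, only some nodes are observable.

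\begin{defin}[Graph]
An \emph{edge} is an atom $L(x_1,\dots,x_r)$, where $L$ is a label of rank $r$. Its $i$-th \emph{tentacle} is attached to node $x_i$. A \emph{graph} $\vec x\vdash G$ consists of a finite multiset $G$ of edges and a vector $\vec x$ of distinct nodes, called \emph{ports}. The other nodes of $G$ are \emph{hidden}. We write $|$ for multiset union and $\nil$ for the empty multiset. Graphs are taken up to bijective renaming of nodes.
\end{defin}

\begin{defin}[System]
Let $\Act$ be a finite set of actions with arities, containing $\epsilon$ of arity $0$. An \emph{action term} has the form $a(z_0,z_1,\dots,z_{\ar(a)})$, where the $z_i$ are variables, not necessarily distinct. A \emph{production} is a clause
\[ L(t_1,\dots,t_r)\leftarrow H, \]
where the $t_i$ are action terms and $H$ is a finite multiset of edges. A \emph{system} consists of finitely many labels and productions, and it includes for each label the \emph{idle} production $L(\epsilon(x_1),\dots,\epsilon(x_r))\leftarrow L(x_1,\dots,x_r)$.
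\end{defin}

In an action term, $z_0$ stands for the node itself after the transition, and the other variables are the transmitted nodes. A production merges two nodes by using the same $z_0$ for both.

\begin{defin}[Transition with Hoare synchronization]\label{def:trans}
Given $\langle x_1,\dots,x_m\rangle\vdash G$, choose for each edge a variant, with fresh variables, of a production for its label. The $i$-th term of the head is \emph{offered} at the node of the $i$-th tentacle. At a port attached to no edge, one arbitrary action term is offered, with fresh variables and with $z_0$ different from the others. All terms offered at the same node must have the same action. Let $\theta$ be the most general substitution that unifies, for every node, the terms offered there.

The \emph{label} of the transition is $\lambda=\langle t_1\theta,\dots,t_m\theta\rangle$, taken up to renaming, where $t_i$ is offered at $x_i$. Its target is $\vec z\vdash H\theta$, where $H$ is the union of the chosen bodies and $\vec z$ lists the variables of $\lambda$ in order of first occurrence.
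\end{defin}

Thus a label is the answer substitution of a big-step of Synchronized Logic Programming, restricted to the ports. It records the actions, the nodes that are exported and the ports that are merged.

For \emph{Milner synchronization}, $\Act$ also contains $\tau$ of arity $0$, and the remaining actions come in complementary pairs of equal arity. The arguments $z_0$ of all the terms offered at a node are unified, and at most two of these terms may have an action other than $\epsilon$. If there are two, they must be complementary, their other arguments are unified, and the node \emph{shows} $\tau(z_0)$. If there is one, the node shows that term. If there is none, or no edge is attached, it shows $\epsilon(z_0)$. Hidden nodes must show $\epsilon$ or $\tau$, and the label lists what the ports show.

\begin{ex}
Take the production $R(s(x,x'),s(y,y'))\leftarrow R(x,y)\,|\,R(x',y')$ with Hoare synchronization. If one edge of a ring of $R$ edges uses it, then all of them must. Neighbours agree on the primed nodes, and so one transition turns the ring into two rings.
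\end{ex}

\emph{Bisimilarity} always means strong bisimilarity. For a graph with one port and an action $a$ of arity $0$ we abbreviate the label $\langle a(z)\rangle$ to $a$. If $\Sigma$ is a set of such actions, \emph{$\Sigma$-bisimilarity} is bisimilarity after deleting all transitions with labels outside $\Sigma$. Tree-width is defined as usual, with the nodes of each edge required to lie in a common bag.

\subsection{De Simone languages}\label{sub:ds}

\begin{defin}[Finite de Simone language \cite{dS}]
A \emph{finite de Simone language} has finitely many operators, actions and rules. Each rule has the form
\[ \frac{x_i\xrightarrow{a_i}x_i'\quad(i\in I)}{f(x_1,\dots,x_n)\xrightarrow{a}t}, \]
where $I\subseteq[n]$ and the variables $x_i$, $x_i'$ are all distinct. The term $t$ contains only variables $x_i'$ with $i\in I$ and $x_i$ with $i\notin I$, each at most once. The transitions of closed terms are those provable by the rules.
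\end{defin}

For instance, a CCS process with finitely many actions and finitely many guarded recursive definitions is a term of such a language. Each defined constant has one rule without premises for each transition of its body.

\section{Mapping NP specifications into Synchronized Hyperedge Replacement}\label{sec:np}

In this section we describe the behaviours of SHR with no reference to graphs or productions.

\begin{defin}[NP specification]\label{def:spec}
A \emph{specification} over $\Act$ has a set $S$ of states, a number $m(s)$ of ports for each state, and transitions $s\xrightarrow{\lambda}s'$. Here $\lambda$ is a vector of $m(s)$ action terms with $m(s')$ distinct variables, taken up to renaming. Every state has an \emph{idle} transition to itself, labelled $\langle\epsilon(z_1),\dots,\epsilon(z_{m(s)})\rangle$. It is an \emph{NP specification} if $S\subseteq\{0,1\}^*$ and:
\begin{enumerate}
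\item $m(s)\le|s|$ for all $s\in S$;
\item for some integer $c\geq1$, every transition satisfies $|s'|+1\le c(|s|+1)$;
\item there is a language in NP that, for $s\in S$, contains $(s,\lambda,s')$ iff $s\xrightarrow{\lambda}s'$.
\end{enumerate}
\end{defin}

We fix an NP specification. A state will be mapped to a square grid, and one transition of the grid will do three things. Its actions spell out an accepting run of a machine that verifies a transition of the specification. Unification along rows and columns routes the names. Finally, each cell is replaced by a small rectangle of cells, and these rectangles form the grid of the next state.

Let $\gamma\ge2$ be an integer, to be chosen in Lemma \ref{lem:machine}. Put $N(s)=(|s|+2)^\gamma$ and $C=c^\gamma$, so that $N(s')\le C\,N(s)$ for every transition.

\begin{defin}[Translation of states]\label{def:grid}
Let $N=N(s)$. The word $w(s)$ has length $N$. Its $j$-th letter consists of $s[j]$ (a blank if $j>|s|$) and of the flags \emph{first} if $j=1$, \emph{last} if $j=N$ and \emph{port} if $j\le m(s)$.

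The graph $\transl{s}$ has an edge, called a \emph{cell}, for each row $i\in[N]$ and column $j\in[N]$. Its label is $(w(s)[i],w(s)[j],\delta)$, where $\delta$ is the truth value of $i=j$. Its west, east, south and north tentacles are attached to hidden nodes $h_{i,j-1}$, $h_{i,j}$, $v_{i-1,j}$ and $v_{i,j}$. A label $(u,v,\delta)$ has a fifth tentacle iff $u$ has the flag first and $v$ has the flag port. The fifth tentacle of cell $(1,j)$ is attached to the $j$-th port.
\end{defin}

A \emph{block} is a word of at most $C$ letters, possibly empty. Let $A$ be the largest arity in $\Act$ and let $\Reg=\{0,\dots,A\}\cup\{\pi_1,\dots,\pi_C\}$. A \emph{register} is a pair $(j,r)$ of a column $j$ and an element $r\in\Reg$. Registers $(j,0),\dots,(j,A)$ will hold the arguments of the action on port $j$, while the registers $(j,\pi_q)$ will hold the new ports.

\begin{defin}[Linking machine]
A \emph{linking machine} is a nondeterministic Turing machine with several tapes, all of $N(s)$ cells. The $j$-th cells of the tapes form column $j$. On input $(s,a_1,\dots,a_{m(s)})$, cell $j$ of the input tape holds $(w(s)[j],a_j)$, with $a_j=\epsilon$ for $j>m(s)$. Each cell of the output tape holds a block, initially empty. The other tapes start blank, and all heads start in column $1$. An instruction may be annotated with a pair $(r,r')\in\Reg^2$. Executing it \emph{links} $(j,r)$ with $(j',r')$, where $j$ and $j'$ are the columns of the input and output heads.

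A run \emph{realizes} $s\xrightarrow{\lambda}s'$ if:
\begin{enumerate}
\item the actions of $\lambda$ are $a_1,\dots,a_{m(s)}$;
\item the final output is $w(s')$, written from the left with $C$ letters per cell (the last nonempty block may be shorter);
\item the links executed are exactly these: whenever the argument $z_r$ of $\lambda[j]$ is the $l$-th variable of $\lambda$, and $l=(j'-1)C+q$ with $q\in[C]$, register $(j,r)$ is linked with $(j',\pi_q)$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{lem:machine}
For suitable constants $\gamma$ and $B$ there is a linking machine with the following properties, for all $s\in S$. Every accepting run on an input $(s,a_1,\dots,a_{m(s)})$ realizes a transition of $s$. Every transition of $s$ is realized by an accepting run of exactly $B\,N(s)$ moves.
\end{lemma}
\begin{proof} See Appendix \ref{app}. \end{proof}

We write a configuration of this machine as a word $\kappa_1\cdots\kappa_N$, where $\kappa_j$ records the contents of column $j$, the heads that are there, and the control state. A \emph{slice} is a word $(\kappa_1,\kappa_1',F_1)\cdots(\kappa_N,\kappa_N',F_N)$ that describes $B$ consecutive moves from $\kappa_1\cdots\kappa_N$ to $\kappa_1'\cdots\kappa_N'$. Here $F_j$ is the set of pairs $(b,r)$ such that the $b$-th move executes a link involving $(j,r)$. Slices, of all lengths, are the words accepted by a nondeterministic finite automaton $\mathcal A$. It guesses the $B$ instructions at the start and the intermediate configurations column by column, and it checks neighbouring columns against the instructions.

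\begin{defin}[Productions for cells]\label{def:prod}
The label $(u,v,\delta)$ has a non-idle production for each transition $p\xrightarrow{(\kappa,\kappa',F)}p'$ of $\mathcal A$, blocks $d,d'$ and action $a\in\Act$ (with $a=\epsilon$ if the rank is $4$) such that:
\begin{itemize}
\item[(a)] if $v$ is first then $p$ is initial, and if $v$ is last then $p'$ is final;
\item[(b)] if $u$ is first then $\kappa$ describes a column with input $(v,a)$ in the initial configuration;
\item[(c)] if $u$ is last then $\kappa'$ has the accepting state and the output $d'$;
\item[(d)] if $\delta$ is true then $d=d'$.
\end{itemize}
The head uses new actions $\hor$ and $\ver$, with subscripts:
\[
\begin{array}{llll}
\text{west:} & \hor_{p,d}(\_\,,\vec z,\vec y_W) & \text{east:} & \hor_{p',d}(\_\,,\vec z,\vec y_E)\\
\text{south:} & \ver_{\kappa,d'}(\_\,,\vec x,\vec y_S) & \text{north:} & \ver_{\kappa',d'}(\_\,,\vec x,\vec y_N)\\
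\text{fifth, if any:} & a(x_0,\dots,x_{\ar(a)}). &&
\end{array}
\]
Each $\_$ is a variable used once, $\vec z$ is indexed by $[B]$ and $\vec x$ by $\Reg$, $|\vec y_W|=|\vec y_E|=|d|$ and $|\vec y_S|=|\vec y_N|=|d'|$. All variables are distinct, except that $z_b$ is identified with $x_r$ for each $(b,r)\in F$. A term on the border of the grid is replaced by $\epsilon(\_)$: west if $v$ is first, east if $v$ is last, south if $u$ is first, north if $u$ is last.

The body is a rectangle of cells with $|d|$ rows and $|d'|$ columns, joined as in Definition \ref{def:grid}; it is $\nil$ if $d$ or $d'$ is empty. Its outer tentacles are attached to $\vec y_W,\vec y_E,\vec y_S,\vec y_N$. Cell $(g,q)$ has label $(d[g],d'[q],\delta\wedge g=q)$, and its fifth tentacle, if any, is attached to $x_{\pi_q}$.

For Milner synchronization we add complementary actions where they are missing, and we use the complements of $\hor$ and $\ver$ on the east and north tentacles.
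\end{defin}

The mapping is exact. It introduces neither extra transitions nor leftover edges.

\begin{theorem}[Correctness and completeness]\label{th:rep}
Under both Hoare and Milner synchronization, for every $s\in S$,
\[ \transl{s}\xrightarrow{\lambda}(\vec z\vdash G) \quad\text{iff}\quad (\vec z\vdash G)=\transl{s'}\text{ for some transition }s\xrightarrow{\lambda}s'. \]
\end{theorem}
\begin{proof} See Appendix \ref{app}. \end{proof}

\begin{theorem}[Characterization]\label{th:char}
For a state of any specification the following are equivalent:
\begin{enumerate}
\item it is bisimilar to a graph of a system with Hoare synchronization;
\item it is bisimilar to a graph of a system with Milner synchronization;
\item it is bisimilar to a state of an NP specification.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix \ref{app}. \end{proof}

\begin{corollary}[Hoare and Milner synchronization]\label{cor:hm}
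Every graph of a system with one of the two synchronizations is bisimilar to a graph of a system with the other.
\end{corollary}

Let $\Sigma$ be a finite set of actions of arity $0$, with $\epsilon\notin\Sigma$. The \emph{traces} of a graph with one port are the words of $\Sigma^*$ that label its computations.

\begin{corollary}[Traces]\label{cor:ne}
The trace sets of graphs with one port are exactly the nonempty prefix-closed languages in NE. No single system yields all these languages over a three-letter alphabet by varying only the initial graph.
\end{corollary}
\begin{proof} See Appendix \ref{app}. \end{proof}

\begin{ex}[Process calculi]\label{ex:calc}
Take a process of the $\pi$-calculus or of the Fusion Calculus, with guarded sums and guarded recursion, whose prefixes may carry match and mismatch tests. Observe its reductions and its actions without objects. A derivative is, under restrictions, a parallel composition of $n$ instances of finitely many sequential terms. A transition replaces at most two of them by boundedly many, and applies a substitution of names. We code such a list by a string padded to a fixed multiple of $(n+1)^2$, and we add idle transitions. The result is an NP specification with one port, and Theorem \ref{th:rep} applies. In particular the tests on names, which are left out in \cite{LM}, require no extension of SHR.
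\end{ex}

The table summarizes the mapping.
\begin{center}
\begin{tabular}{l|l||l|l}
\hline
Specification & SHR & Machine & SHR\\
\hline
State & Grid & Accepting run & Synchronization\\
Transition & Transition & $B$ moves & Row of cells\\
Label & Answer substitution & Link & Unification\\
\hline
\end{tabular}
\end{center}

\section{Synchronized Hyperedge Replacement without mobility}\label{sec:static}

The grid of Section \ref{sec:np} transmits nodes even when the specification does not. We now show that this cannot be avoided. In this section graphs have one port and synchronization is Hoare's.

\begin{defin}[Static system]
A system is \emph{static} if all its actions have arity $0$.
\end{defin}

A static system can still create edges and nodes, merge nodes, and synchronize any number of edges in one step.

\subsection{Mapping de Simone languages into static systems and back}\label{sub:alg}

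\begin{theorem}[Static systems and process algebra]\label{th:ds}\leavevmode
\begin{enumerate}
\item For every finite de Simone language, with set of actions $\Sigma$, there are a static system and a constant $k$ such that each closed term is $\Sigma$-bisimilar to a graph of tree-width at most $k$.
\item Every graph of a static system is bisimilar to a closed term of a finite de Simone language.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix \ref{app}. \end{proof}

\subsection{Automata that cannot be mapped}\label{sub:aut}

The following automata remember the last two choices they have made. An observer can ask for any one bit of an encoding of this pair.

\begin{defin}[Coded shift automaton]\label{def:aut}
Let $D$ and $t$ be positive integers and $X=[D]^2$. Let $e$ assign to each $x\in X$ a word $e(x)$ of $2^t$ bits, whose positions are indexed by $y\in\{0,1\}^t$. Let $\phi$ be the homomorphism with $\phi(0)=aa$ and $\phi(1)=ab$. The \emph{coded shift automaton} of $e$ has \emph{main states} $x\in X$, further states $\hat x$, and transitions
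\[ (u,v)\xrightarrow{a}(v,w)\quad\text{for all }u,v,w\in[D], \qquad\qquad x\xrightarrow{b}\hat x. \]
Moreover, for each $x$ and $y$ a path of new states starts from $\hat x$. It is labelled by $\phi(y\beta)$, where $\beta=e(x)[y]$, and its last state has no transitions.
\end{defin}

\begin{theorem}[Lower bound]\label{th:lower}
For every static system and every $k$ there is a coded shift automaton with the following property. No graph reachable, in zero or more steps, from a graph of tree-width at most $k$ is $\{a,b\}$-bisimilar to one of its main states.
\end{theorem}
\begin{proof} See Appendix \ref{app}. \end{proof}

Note that the theorem puts no bound on the size of the graph. It cannot be proved by looking at boundedly many steps either, since every finite tree over $\{a,b\}$ is denoted by a term built from $0$, prefixes and sum.

The idea is the following. We make $\log D$ much larger than $t$, so that a choice contains far more information than can cross a small cut of the graph while a question is being answered. With a random code, this forces the choice of $v$ to be made inside one part of the graph. The next choice $w$ has to be combined with $v$, and we show that it must then be made inside a smaller part of that part. The parts shrink faster than productions can make them grow, and in the end a bounded number of edges would have to make the whole choice.

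\subsection{Consequences for process calculi}\label{sub:cons}

Write $!\alpha.P$ for $\rec X.\alpha.(P|X)$ and omit trailing $0$s. Consider the $\pi$-calculus process
\begin{align*}
\Omega=(\nu p)\rec Y.\big(\;&\tau.(\nu s)(!\overline p s\,|\,Y)\;+\;p(s).p(r).(!s.\overline r\,|\,Y)\\
{}+{}&p(s).p(r).p(u).(!s.(\overline r+b.\overline u)\,|\,Y)\;+\;p(r).p(u).(\overline r+b.\overline u)\;\big).
\end{align*}
Its only actions are $b$ and $\tau$, and we identify $\tau$ with the letter $a$. It is also a Fusion process, if each binding input is read as a scope (placed outside the sum) followed by an input, and $\tau$ as the trivial fusion.

\begin{corollary}[Mobility cannot be removed]\label{cor:mob}
The process $\Omega$ is $\{a,b\}$-bisimilar to a graph of a system with mobility. It is not $\{a,b\}$-bisimilar to any graph of a static system, nor to any closed term of a finite de Simone language.
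\end{corollary}
\begin{proof} See Appendix \ref{app}. \end{proof}

The language $\mathrm{ACP}^*_{0,1}$ of \cite{BLMT} extends regular expressions with encapsulation and with a parallel composition governed by a communication function. It is proved there that every finite automaton is denoted by such an expression, for suitable auxiliary actions and a suitable communication function.

\begin{corollary}[Kleene's theorem needs unboundedly many actions]\label{cor:kleene}\leavevmode
\begin{enumerate}
\item For every finite de Simone language, some finite automaton over $\{a,b\}$ is not bisimilar to any closed term.
\item For every finite set $\Sigma\supseteq\{a,b\}$, some finite automaton over $\{a,b\}$ is not bisimilar to any $\mathrm{ACP}^*_{0,1}$ expression over $\Sigma$, whatever the communication function on $\Sigma$.
\end{enumerate}
\end{corollary}
\begin{proof} See Appendix \ref{app}. \end{proof}

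The table compares the two versions of SHR.
\begin{center}
\begin{tabular}{l|l|l}
\hline
 & Static systems & Systems with mobility\\
\hline
Behaviours & Finite de Simone languages & NP specifications\\
Behaviour of $\Omega$ & Not expressible & Expressible\\
\hline
\end{tabular}
\end{center}

\section{Conclusion}\label{sec:concl}

We have characterized the behaviours of SHR with mobility, and hence those of the synchronized logic programs obtained from it. To know whether a model can be mapped step by step into SHR it is now enough to look for a coding of its states that satisfies Definition \ref{def:spec}. Of the features compared in \cite{LM}, the kind of synchronization has no effect on this class of behaviours. The transmission of names, which in logic programming is the unification of the further arguments of function symbols, strictly enlarges it.

The mapping of Section \ref{sec:np} is meant to measure expressiveness. It does not send parallel composition to parallel composition, and it synchronizes the whole graph at each step. Mappings that keep the distribution of a system, such as those of \cite{LM,HvM}, thus serve a different purpose.

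Two questions remain. The first is whether Corollary \ref{cor:kleene} extends to all finite GSOS languages. Their operators may copy a running process, and then our bound on the information that crosses a cut no longer holds. The second is whether mobility is needed already for traces. By Corollary \ref{cor:ne}, this asks whether some nonempty prefix-closed language in NE is not the trace set of a static graph.

\begin{thebibliography}{99}\small
\bibitem{BLMT} J.~C.~M. Baeten, B.~Luttik, T.~Muller and P.~van Tilburg. Expressiveness modulo bisimilarity of regular expressions with parallel composition. \emph{Math. Struct. Comput. Sci.} 26(6), 933--968, 2016.
\bibitem{BBP} J.~A. Bergstra, I.~Bethke and A.~Ponse. Process algebra with iteration and nesting. \emph{Comput. J.} 37(4), 1994.
\bibitem{Co} S.~A. Cook. The complexity of theorem-proving procedures. In \emph{Proc. STOC}, 1971.
\bibitem{DM} P.~Degano and U.~Montanari. A model for distributed systems based on graph rewriting. \emph{J. ACM} 34(2), 1987.
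\bibitem{FMT} G.~Ferrari, U.~Montanari and E.~Tuosto. A LTS semantics of ambients via graph synchronization with mobility. In \emph{Proc. ICTCS}, LNCS 2202, 2001.
\bibitem{vG95} R.~J. van Glabbeek. On the expressiveness of ACP. In \emph{Algebra of Communicating Processes (ACP94)}, Springer, 1995.
\bibitem{vG22} R.~J. van Glabbeek. Comparing the expressiveness of the $\pi$-calculus and CCS. In \emph{Proc. ESOP}, 2022. arXiv:2203.11519.
\bibitem{HIM} D.~Hirsch, P.~Inverardi and U.~Montanari. Reconfiguration of software architecture styles with name mobility. In \emph{Proc. COORDINATION}, LNCS 1906, 2000.
\bibitem{HM} D.~Hirsch and U.~Montanari. Synchronized hyperedge replacement with name mobility. In \emph{Proc. CONCUR}, LNCS 2154, 2001.
\bibitem{KN} E.~Kushilevitz and N.~Nisan. \emph{Communication Complexity}. Cambridge University Press, 1997.
\bibitem{HvM} I.~Lanese and U.~Montanari. Hoare vs Milner: comparing synchronizations in a graphical framework with mobility. \emph{Electron. Notes Theor. Comput. Sci.} 154(2), 55--72, 2006.
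\bibitem{LM} I.~Lanese and U.~Montanari. Mapping Fusion and Synchronized Hyperedge Replacement into logic programming. \emph{Theory Pract. Log. Program.} 7(1--2), 2007. arXiv:cs/0504050.
\bibitem{LY} B.~Luttik and F.~Yang. The $\pi$-calculus is behaviourally complete and orbit-finitely executable. \emph{Log. Methods Comput. Sci.} 17(1), 2021.
\bibitem{Mi} R.~Milner. A complete inference system for a class of regular behaviours. \emph{J. Comput. Syst. Sci.} 28(3), 1984.
\bibitem{Pa} C.~Palamidessi. Comparing the expressive power of the synchronous and asynchronous $\pi$-calculi. \emph{Math. Struct. Comput. Sci.} 13(5), 2003.
\bibitem{PV} J.~Parrow and B.~Victor. The fusion calculus: expressiveness and symmetry in mobile processes. In \emph{Proc. LICS}, 1998.
\bibitem{SFM} J.~I. Seiferas, M.~J. Fischer and A.~R. Meyer. Separating nondeterministic time complexity classes. \emph{J. ACM} 25(1), 1978.
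\bibitem{dS} R.~de Simone. Higher-level synchronising devices in Meije-SCCS. \emph{Theor. Comput. Sci.} 37, 1985.
\bibitem{Va} F.~W. Vaandrager. Expressiveness results for process algebras. In \emph{Semantics: Foundations and Applications}, LNCS 666, 1993.
\end{thebibliography}

\appendix
\section{Proofs}\label{app}

The proofs follow the order of the statements. Auxiliary notions and lemmas are introduced where they are first needed.

\begin{proof}[Proof of Lemma \ref{lem:machine}]
The machine works in three phases. First it reads $s$, $m(s)$ and the actions. It guesses a label $\lambda$ with these actions and a string $s'$ with $|s'|+1\le c(|s|+1)$, and it runs the NP procedure of Definition \ref{def:spec}. Next it executes the required links, moving the input and output heads to the right columns for each of them. These columns exist, because $m(s')\le|s'|\le C\,N(s)$. Last it writes $w(s')$, using the fact that $m(s')$ is the number of variables of $\lambda$. It then enters the accepting state, where it loops without changing anything.

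The first two phases take time polynomial in $|s|$. The degree does not depend on $\gamma$, since counting modulo $C$ is done by the finite control. Choose $\gamma\ge2$ at least equal to this degree. The function $(n+2)^\gamma$ is time constructible, so the last phase takes time $O(N(s'))=O(N(s))$. The work tapes use $O(N(s))$ cells, and with a larger alphabet they fit in $N(s)$ cells. Choose $B$ so that the accepting state is reached, if at all, within $B\,N(s)$ moves. The final loop pads a run to this exact length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rep}]
Let $N=N(s)$. A hidden node on the border has one tentacle, which always offers $\epsilon$. Every other hidden node joins two neighbouring cells. A non-idle production offers there an action $\hor$ or $\ver$, or its complement. Under either synchronization, the neighbour must then use a non-idle production with the same subscripts on that node, and the arguments are unified. Each port has exactly one tentacle and imposes no condition. Since the grid is connected, either all cells are idle or none is. The first case corresponds to the idle transition of $s$.

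Consider the second case. By the horizontal synchronizations and (a), the transitions of $\mathcal A$ chosen in a row form an accepting path, so the row spells a slice. By the vertical synchronizations, each slice ends with the configuration with which the next one starts. By (b), the first slice starts with the initial configuration for $s$ and the actions offered on the ports. By (c), the last one ends with an accepting configuration. We thus have an accepting run of $BN$ moves, and by Lemma \ref{lem:machine} it realizes a transition $s\xrightarrow{\lambda}s'$. Let $d_1,\dots,d_N$ be its output. The block $d'$ is constant along column $j$, and it equals $d_j$ by (c). The block $d$ is constant along row $i$, and it equals $d_i$ by (d). Conversely, given an accepting run of $BN$ moves, we can cut it into $N$ slices, choose accepting paths of $\mathcal A$ for them, and choose the blocks in this way. This gives productions that synchronize. By Lemma \ref{lem:machine}, every transition of $s$ is obtained.

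It remains to compute the label and the target. Unification identifies the vectors $\vec x$ along each column, giving one variable for each register. It identifies the vectors $\vec z$ along each row, giving one variable for each move. The variable of a move is identified with the two registers that the move links, if any, and with nothing else. Hence the equivalence induced on registers is the one generated by the links. The term on port $j$ has arguments $(j,0),\dots,(j,\ar(a_j))$. Each of them is linked with exactly one register $(j',\pi_q)$, the one numbered by the corresponding variable of $\lambda$. So the label is $\lambda$, and its $l$-th variable is the register $(j',\pi_q)$ with $l=(j'-1)C+q$.

The only other effect of unification on the bodies is to identify the vectors $\vec y$ on facing sides of neighbouring cells. The body of cell $(i,j)$ has rows labelled by $d_i$ and columns labelled by $d_j$. We have $d_1\cdots d_N=w(s')$, and the empty blocks come last. Therefore the bodies are glued into the grid of $w(s')$. Rows and columns are cut at the same places, so the flag $\delta$ holds exactly on its diagonal. For $l\le m(s')$, the fifth tentacle in column $l=(j'-1)C+q$ is attached to $(j',\pi_q)$, which is the $l$-th port. Thus the target is $\transl{s'}$.
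\end{proof}

\begin{proof}[Proof of Theorem \ref{th:char}]
By Theorem \ref{th:rep}, the pairs $(s,\transl s)$ form a bisimulation. So 3 implies 1 and 2.

Conversely, fix a system with either synchronization. Code a graph with $n$ edges and $m$ ports by listing them, with nodes numbered from $1$ in any order, and pad the list to length $c_0(n+m+1)^2$ for a suitable constant $c_0$. Take all codes as states, with $s\xrightarrow{\lambda}s'$ iff the coded graphs have this transition. A transition multiplies $n$ by at most the size of the largest body, and $m$ by at most one plus the largest arity. So conditions 1 and 2 of Definition \ref{def:spec} hold. To verify a transition we guess the productions and the terms on isolated ports, compute $\theta$, and guess the renaming that gives $s'$. This takes polynomial time. Each graph is bisimilar to its codes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ne}]
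Trace sets are nonempty and prefix-closed. In $n$ steps the size of a graph grows by a factor $2^{O(n)}$, and each step can be guessed and checked in polynomial time. So the trace set is in $\mathrm{NTIME}(2^{c_1n})$, for a constant $c_1$ that depends only on the system.

Conversely, let $\mathcal L\in\mathrm{NE}$ be nonempty and prefix-closed. Take as states the words $w\in\mathcal L$, coded and padded to a fixed multiple of $2^{|w|}$, each with one port. Take the idle transitions, and $w\xrightarrow{a}wa$ whenever $wa\in\mathcal L$. This is an NP specification, and the image of the empty word has trace set $\mathcal L$.

By the nondeterministic time hierarchy theorem \cite{SFM}, for each $c_1$ some $\mathcal L\subseteq\{0,1\}^*$ is in NE but not in $\mathrm{NTIME}(2^{c_1n})$. The same holds for the prefix-closed language $\{0,1\}^*\cup\mathcal L\#$, which proves the last claim.
\end{proof}

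\paragraph{Conventions on static systems.}
We first remove merges. Add a label $\eq$ with productions $\eq(a(x),a(y))\leftarrow\eq(x,y)$ for all $a\in\Act$. Whenever a variable $x$ is repeated in a head, replace the repetition by a new variable $x'$ and add $\eq(x,x')$ to the body. Nodes joined by $\eq$ edges must carry the same action, and these edges impose nothing else. Hence relating each graph to the one obtained by contracting its $\eq$ edges gives a bisimulation between the new system and the old one. From now on we assume that the variables of each head are distinct.

Nodes can then keep their names along transitions, and we call the port $o$. Let $\sigma$ assign actions to a set $Y$ of nodes, which need not occur in $G$. We write $G\xrightarrow{\sigma}G'$ if $\sigma$ extends to all nodes of $G$ in such a way that each edge has a production with the assigned actions, and $G'$ is obtained by applying these productions. New nodes are always fresh for all the graphs under consideration. A transition with label $a$ is the case $Y=\{o\}$, $\sigma(o)=a$. The definition gives at once the following decomposition property.
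\begin{itemize}
\item[(D)] Suppose that any node occurring in two of $G_0,\dots,G_L$ is in $Y$. Then $G_0|\cdots|G_L\xrightarrow{\sigma}G'$ iff $G'=G_0'|\cdots|G_L'$ with $G_l\xrightarrow{\sigma}G_l'$ for each $l$. The graphs $G_l'$ again share only nodes of $Y$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:ds}]
(1) Let $\Act=\Sigma\cup\{\epsilon\}$, with $\epsilon\notin\Sigma$. We use the label $\eq$ above, a label $\mathit{stop}$ of rank $1$ that can only idle, and a label $f$ of rank $n+1$ for each $n$-ary operator. Regard variables as nodes, and translate terms by
\[ \transl{x}_z=\eq(z,x),\qquad \transl{f(t_1,\dots,t_n)}_z=f(z,z_1,\dots,z_n)\,|\,\transl{t_1}_{z_1}|\cdots|\transl{t_n}_{z_n}, \]
with $z_1,\dots,z_n$ new. Given a rule, put $a_i=\epsilon$ for $i\notin I$ and drop the primes in $t$. Its production has head $f(a(z),a_1(x_1),\dots,a_n(x_n))$. The body is $\transl t_z$, together with $\mathit{stop}(x_i)$ for each $x_i$ absent from $t$.

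Relate a closed term $p$ to each graph that consists of the tree $\transl p_o$, with any number of $\eq$ edges inserted along its branches, and of other such trees hanging from $\mathit{stop}$ edges. An edge that offers $\epsilon$ on its first tentacle is idle, so a tree whose top node carries $\epsilon$ is unchanged. By induction on the tree, the choices of productions that put $a\neq\epsilon$ on its top node correspond to the proofs of transitions $p\xrightarrow{a}p'$, and the resulting graph is related to $p'$. The relation is thus a $\Sigma$-bisimulation. The tree-width of $\transl p_o$ is at most the largest arity of an operator.

(2) Choose a finite set $Y$ that contains $o$ and the nodes of the given graph $G$, and has at least as many elements as any production has variables. The actions are the elements of $\Act$ and the maps $\sigma:Y\to\Act$. The constants are $\nil$ and the edges $L(\vec y)$ over $Y$. The constant $\nil$ performs any $\sigma$ and stays unchanged. For each production that matches $\sigma$, the constant $L(\vec y)$ performs $\sigma$ and becomes the body, whose new nodes are chosen in $Y\setminus\vec y$ and bound by operators $\nu_y$. The remaining operators persist after each step:
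\begin{itemize}
\item $x_1|x_2$ performs $\sigma$ if both arguments do;
\item $\nu_y(x)$ performs $\sigma$ if $x$ performs a map that agrees with $\sigma$ outside $y$;
\item $\mathit{obs}(x)$ performs $\sigma(o)$ if $x$ performs $\sigma$.
\end{itemize}
These are finitely many de Simone rules. A term without $\mathit{obs}$ denotes a multiset of edges, once its bound nodes are renamed apart. By (D) and induction on terms, the two have corresponding $\sigma$-transitions. Hence $\mathit{obs}(G)$ is bisimilar to $G$.
\end{proof}

\paragraph{Preparation for Theorem \ref{th:lower}.}
Fix a static system. We may assume $a,b\in\Act$, since otherwise the theorem is trivial. We enlarge $k$ so that the initial graphs have tree-width at most $k-2$, all ranks are at most $k$, all bodies have at most $k$ edges, and $k\ge2$.

Let $U$ be a multiset of edges and $Z$ a set of at most $k$ nodes. The \emph{boundary} of $S\subseteq U$ consists of the nodes of $S$ that are in $Z$ or occur in $U\setminus S$. The pair $(U,Z)$ has \emph{height at most $h$} if the edges of $U$ can be placed on distinct leaves of a rooted tree such that:
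\begin{itemize}
\item the depth is at most $h$, and each vertex has at most $k$ children;
\item for each vertex, the boundary of the set of edges below it has at most $k$ nodes.
\end{itemize}

\begin{lemma}\label{lem:height}\leavevmode
\begin{enumerate}
\item If $G$ has tree-width at most $k-2$, then $(G,\{o\})$ has finite height.
\item If $(U,Z)$ has height at most $h$ and $U\xrightarrow{\sigma}U'$, then $(U',Z)$ has height at most $h+1$.
\item If $(U,Z)$ has height at most $h$, with $h\ge2$, then $U=S_1|\cdots|S_{k^2}$, where the boundary $Z_l$ of $S_l$ has at most $k$ nodes and $(S_l,Z_l)$ has height at most $h-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a binary tree decomposition in which each edge has its own leaf. The boundary of the edges below a vertex lies in the bag of that vertex together with $o$.

(2) Below the leaf of each edge add one leaf for each edge that replaces it. A body contains only new nodes and nodes of the replaced edge, so the boundaries at the old vertices do not grow. At the new leaves they are bounded by the ranks.

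(3) Take the sets of edges below the vertices of depth $2$ and on the leaves of smaller depth, and add empty parts if needed. For $S\subseteq S_l$, the boundary in $(S_l,Z_l)$ is contained in the boundary in $(U,Z)$. So the subtrees witness the heights.
\end{proof}

For an even integer $t$ we put $\alpha=|\Act|$, $L=k^2$ and
\begin{gather*}
T=2^t,\qquad D=2^{\sqrt T},\qquad \ell=2t+3,\qquad R=\alpha^{k\ell},\\
E=6\lceil\log(2TR)\rceil,\qquad J=6R,\qquad n=J^{E+1},\qquad K=\alpha^k n.
\end{gather*}
Then $E=O(t)$ and $\log K=O(t^2)$, whereas $\log D=2^{t/2}$. For large $t$ we therefore have
\begin{equation}\label{eq:big}
\alpha^{(L+1)k}\,K^{(2E)^L}<D.
\end{equation}
For large $t$ it is also true that $K$ exceeds the number of multisets of at most $k$ edges, counted up to renaming of the nodes outside a given set of at most $k$ nodes. We fix $t$ so large that these two facts and the next lemma hold.

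\begin{lemma}\label{lem:code}
For large $t$ there is a map $e$ from $X=[D]^2$ to words of $T$ bits such that:
\begin{enumerate}
\item if $x\ne x'$, then $e(x)$ and $e(x')$ differ in at least $T/4$ positions;
\item given any subsets $P_i$ and $Q_{j,y}$ of $[R]$, for $i,j\in[n]$ and $y\in\{0,1\}^t$, define words $c_{ij}$ by $c_{ij}[y]=1$ iff $P_i\cap Q_{j,y}\neq\emptyset$. Then fewer than $nJ$ elements $x\in X$ have $e(x)$ among the words $c_{ij}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the words $e(x)$ independently and uniformly. By Hoeffding's inequality, property 1 fails with probability at most $D^4\exp(-T/8)$, which tends to $0$.

In property 2 there are at most $2^{2nTR}$ choices of the subsets, and each choice defines at most $n^2$ words. For large $t$ we have $D^2n^2\le2^{T/2}$. The probability that $nJ$ elements of $X$ are all mapped to these words is then at most
\[ \binom{D^2}{nJ}\Big(\frac{n^2}{2^T}\Big)^{nJ}\le 2^{-nJT/2}=2^{-3nTR}. \]
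So property 2 fails with probability at most $2^{-nTR}$, and some $e$ has both properties.
\end{proof}

We use the coded shift automaton of this $e$. A graph has \emph{type} $x$ if it is $\{a,b\}$-bisimilar to the main state $x$. Let $W(y,\beta)=b\,\phi(y\beta)$, a word of length $\ell$. A graph of type $x$ has the trace $W(y,\beta)$ iff $e(x)[y]=\beta$, and so a graph has at most one type. Moreover, the $a$-successors of a graph of type $(u,v)$ all have types of the form $(v,w)$, and every $w\in[D]$ occurs.

A \emph{context} is a pair $(V,Z)$, where $V$ is a multiset of edges and $|Z|\le k$. A multiset $U$ \emph{fits} it if the nodes of $U$ outside $Z$ differ from $o$ and do not occur in $V$. A \emph{table} consists of a set $Z$ and finitely many \emph{rows} $U_i$ and \emph{columns} $V_j$, such that every $U_i$ fits every context $(V_j,Z)$ and every $V_j|U_i$ has a type, written $f(i,j)$.

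Given a table, identify the sequences of $\ell$ assignments $Z\to\Act$ with elements of $[R]$. Let $P_i$ be the set of sequences that $U_i$ can perform. Let $Q_{j,y,\beta}$ be the set of those that $V_j$ can perform while $o$ carries the word $W(y,\beta)$. Applying (D) $\ell$ times we obtain
\begin{equation}\label{eq:rect}
e(f(i,j))[y]=\beta\quad\text{iff}\quad P_i\cap Q_{j,y,\beta}\neq\emptyset.
\end{equation}

\begin{lemma}\label{lem:colour}
Let $\mu\ge2$. Take a family of entries $(i_g,j_g)$ of a table and, for each index $g$, a set $F_g\subseteq X\setminus\{f(i_g,j_g)\}$ of at most $\mu$ types. The indices can be coloured with at most $\mu^E$ colours so that $f(i_g,j_{g'})\notin F_g\cup F_{g'}$ whenever $g$ and $g'$ have the same colour.
\end{lemma}
\begin{proof}
Let $r=3\lceil\log\mu\rceil$, so that $\mu(3/4)^r<1$ and $r\le6\log\mu$. Fix $g$ and let $x=f(i_g,j_g)$. By Lemma \ref{lem:code}(1), for $x'\in F_g$ the words $e(x)$ and $e(x')$ agree on $r$ random positions with probability at most $(3/4)^r$. Hence there are positions $y_1,\dots,y_r$ such that each $e(x')$ with $x'\in F_g$ differs from $e(x)$ in one of them. Let $\beta_p=e(x)[y_p]$ and, by \eqref{eq:rect}, choose $s_p\in P_{i_g}\cap Q_{j_g,y_p,\beta_p}$. The colour of $g$ is the list of the triples $(y_p,\beta_p,s_p)$. There are at most $(2TR)^r\le\mu^E$ colours.

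If $g$ and $g'$ have the same colour, then $s_p\in P_{i_g}\cap Q_{j_{g'},y_p,\beta_p}$ for all $p$. By \eqref{eq:rect}, the code of $f(i_g,j_{g'})$ has the bit $\beta_p$ at $y_p$ for all $p$. No type in $F_g$ or in $F_{g'}$ has this property.
\end{proof}

\begin{lemma}\label{lem:few}
If every row and every column of a table contains at most $\mu$ types, with $\mu\ge2$, then the table contains at most $\mu^{2E}$ types.
\end{lemma}
\begin{proof}
Choose one entry $(i_g,j_g)$ for each type $g$ in the table. Let $F_g$ be the set of the other types in its row and in its column, so $|F_g|\le2\mu$. Apply Lemma \ref{lem:colour}, and suppose that $g$ and $g'$ have the same colour. The type $f(i_g,j_{g'})$ is in row $i_g$ but not in $F_g$, so it is $g$. It is in column $j_{g'}$ but not in $F_{g'}$, so it is $g'$. Thus different types have different colours, and there are at most $(2\mu)^E\le\mu^{2E}$ of them.
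\end{proof}

\begin{lemma}\label{lem:rows}
There is no table with $n$ rows in which each row contains at least $J$ types and no type occurs in two rows.
\end{lemma}
\begin{proof}
Suppose there is one. We select columns in $J$ rounds. At the start of a round, let $F_i$ be the set of types that row $i$ has in the columns selected so far. For each row with $|F_i|<J$ choose a column $j_i$ with $f(i,j_i)\notin F_i$. Colour these rows by Lemma \ref{lem:colour}, with $\mu=J$. For each colour used, take one row $i'$ of that colour and select column $j_{i'}$. Every row $i$ of that colour gains a type, since $f(i,j_{i'})\notin F_i$.

After $J$ rounds we have selected at most $J\cdot J^E=n$ columns, and each row has at least $J$ types in them. So $n$ rows and $n$ columns (with repetitions, if needed) contain at least $nJ$ different types. By \eqref{eq:rect} with $\beta=1$, this contradicts Lemma \ref{lem:code}(2).
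\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Call a context $(V,Z)$ \emph{$h$-flexible} if it is fitted by multisets $U_1,\dots,U_K$ such that:
\begin{itemize}
\item each $(U_i,Z)$ has height at most $h$;
\item each $V|U_i$ has a type $(u_i,v_i)$, and $v_1,\dots,v_K$ are distinct.
\end{itemize}
Suppose that a graph $G$ as in the statement has a type. By Lemma \ref{lem:height}(1,2), the pair $(G,\{o\})$ has finite height. Since $K\le D$, the $a$-successors of $G$ show that $(\nil,\{o\})$ is $h$-flexible for some $h$.

Let $h$ be the least number for which some context is $h$-flexible, and fix such a context $(V,Z)$ with its $U_1,\dots,U_K$. We have $h\ge2$. Otherwise each $U_i$ has at most $k$ edges. By the choice of $t$, two of them would then be equal up to renaming of nodes outside $Z$, and they would give the same type.

\medskip\noindent
\emph{Claim.} For each $i\in[K]$ there are an assignment $\sigma_i:Z\cup\{o\}\to\Act$ with $\sigma_i(o)=a$ and a transition $U_i\xrightarrow{\sigma_i}U_i'$, such that the graphs $V'|U_i'$ with $V\xrightarrow{\sigma_i}V'$ have at least $K$ different types.

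\medskip
Fix $i$. Write $U_i=S_1|\cdots|S_L$ as in Lemma \ref{lem:height}(3), with boundaries $Z_l$. Put $S_0=V$ and $Y=\{o\}\cup Z\cup Z_1\cup\dots\cup Z_L$. For an assignment $\sigma:Y\to\Act$ with $\sigma(o)=a$, let $A_l$ be the set of the $\sigma$-successors of $S_l$, with one representative for each choice of productions. By (D), every element of the \emph{box} $A_0\times\dots\times A_L$ composes to an $a$-successor of $V|U_i$, and every $a$-successor arises from some box. So all elements of all boxes have types of the form $(v_i,w)$, and $D$ types occur. There are at most $\alpha^{(L+1)k}$ boxes. By \eqref{eq:big}, one of them contains more than $K^{(2E)^L}$ types. We fix this box and its $\sigma$.

A \emph{line in direction $l$} is obtained by fixing all coordinates except the $l$-th. We show that some line contains at least $K$ types. Assume the contrary. We prove by induction on $l$ that, when the coordinates beyond $l$ are fixed, at most $\mu_l=K^{(2E)^l}$ types occur. For $l=0$ this is the assumption. For $l\ge1$ form a table over $Z_l$. Its rows are the elements of $A_l$. Its columns are the compositions of the other coordinates, where those below $l$ vary and those beyond $l$ are fixed. The rows fit the columns, because $Z_l$ is the boundary of $S_l$ and $U_i$ fits $(V,Z)$. Each row contains at most $\mu_{l-1}$ types by induction. Each column is a line, so it contains at most $K\le\mu_{l-1}$ types. Lemma \ref{lem:few} gives the bound $\mu_{l-1}^{2E}=\mu_l$. For $l=L$ this contradicts the choice of the box.

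Suppose that a line with at least $K$ types has direction $l\ge1$. Its fixed coordinates, together with $Z_l$, form a context that is fitted by the elements $S_l'$ of $A_l$. By Lemma \ref{lem:height}(2,3), each $(S_l',Z_l)$ has height at most $h-1$. The types on the line all have first component $v_i$, so $K$ different types have $K$ different second components. The context is thus $(h-1)$-flexible, against the minimality of $h$.

Hence the line has direction $0$. Let $U_i'$ be the composition of its fixed coordinates, and let $\sigma_i$ be the restriction of $\sigma$ to $Z\cup\{o\}$. This proves the claim.

\medskip
There are at most $\alpha^k$ possible assignments $\sigma_i$. Since $K=\alpha^kn$, there are $n$ indices $i$ with the same assignment $\sigma$. Form the table over $Z$ whose rows are the corresponding $U_i'$ and whose columns are all the $\sigma$-successors of $V$. By (D), each entry in the row of $U_i'$ is an $a$-successor of $V|U_i$, so it has a type with first component $v_i$. The $v_i$ are distinct, and thus no type occurs in two rows. By the claim each row contains at least $K\ge J$ types. This contradicts Lemma \ref{lem:rows}.
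\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mob}]
The first statement is an instance of Example \ref{ex:calc}.

For the second, take any coded shift automaton and use its states as names. Each state has at most one $b$-transition, and the target of a $b$-transition has none. Let $M_q=\overline q+b.\overline u$ if $q\xrightarrow{b}u$, and $M_q=\overline q$ if $q$ has no $b$-transition. With its first summand, $\Omega$ can create one name for each state and make it permanently available on $p$. With the second and third summands it can create $!q.M_{q'}$ for each transition $q\xrightarrow{a}q'$. With the last summand it can create $M_x$ for a main state $x$, and then no input on $p$ is left. Hence $\Omega$ reaches by $\tau$ steps the process $\Omega_x$, where
\[ \Omega_r=(\nu p)(\nu\vec q)\Big(\prod_q\, !\overline pq\;\Big|\prod_{q\xrightarrow{a}q'}!q.M_{q'}\;\Big|\;M_r\Big). \]
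Up to structural congruence, the transitions of $\Omega_r$ are $\Omega_r\xrightarrow{\tau}\Omega_{r'}$ for $r\xrightarrow{a}r'$ and $\Omega_r\xrightarrow{b}\Omega_u$ for $r\xrightarrow{b}u$. For the latter we use $M_u=\overline u$. So $\Omega_x$ is bisimilar to $x$. The same transitions are obtained in the Fusion Calculus.

A static graph that is $\{a,b\}$-bisimilar to $\Omega$ would therefore reach, for every coded shift automaton, a graph $\{a,b\}$-bisimilar to a main state. This contradicts Theorem \ref{th:lower}, with $k$ the tree-width of the initial graph. The statement on de Simone languages follows by Theorem \ref{th:ds}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kleene}]
Part 1 follows from Theorems \ref{th:ds}(1) and \ref{th:lower}.

For part 2 we recall the rules of \cite{BLMT}. The expressions $1$ and $p^*$ terminate, $p+q$ terminates if one argument does, and $p\cdot q$, $p\|q$ and $\partial_H(p)$ terminate if all their arguments do. An action $c$ has the transition $c\xrightarrow{c}1$. Sum, parallel composition and encapsulation $\partial_H$ have their usual transitions. If $p\xrightarrow{c}p'$, then $p\cdot q\xrightarrow{c}p'\cdot q$ and $p^*\xrightarrow{c}p'\cdot p^*$. If $p$ terminates and $q\xrightarrow{c}q'$, then $p\cdot q\xrightarrow{c}q'$. The rule for the star copies its argument, so it is not in de Simone format. We replace copying by restarting.

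Represent the derivatives of an expression by putting marks on its operators and keeping all the arguments:
\begin{itemize}
\item a marked action stands for $1$;
\item a sum marked ``left'' or ``right'' stands for that argument;
\item a marked product stands for its second argument;
\item a marked star with argument $p$ stands for $p\cdot p_0^*$, where $p_0$ is $p$ with all marks erased.
\end{itemize}
The arguments of an unmarked sum or star, and the second argument of an unmarked product, contain no marks. Marked terms have three kinds of steps: the transitions $c\in\Sigma$, a step $\tick$ that tests termination and changes nothing, and a step $\rho$ that erases all marks.

By the rules above, a step of a term is obtained by setting the mark of its top operator and letting each argument make at most one step. A step $\tick$ uses only steps $\tick$ of the arguments, and a step $\rho$ uses a step $\rho$ of each of them. There is one exception: a marked star also performs $c$ when its argument performs the sequence $\tick\rho c$.

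Take as actions the single steps and the sequences made of an optional $\tick$, then $\rho$, then an optional element of $\Sigma\cup\{\tick\}$. After $\rho$ no operator is marked, so the exception cannot arise inside such a sequence. Therefore each action of a term is obtained from at most one action of each argument, in a way that depends only on the top operator and its mark. This gives finitely many de Simone rules, under which each expression is $\Sigma$-bisimilar to its unmarked term. There are finitely many communication functions on $\Sigma$, so we can include one parallel operator for each of them. Theorems \ref{th:ds}(1) and \ref{th:lower}, applied to this language, give the required automaton.
\end{proof}

\end{document}
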